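\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\normop}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\normf}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Hs}{\textup{(\~H3)}}

\title{A Short Proof of the Rank-One Equivalence\\
for Non-Linear Wigner Spiked Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
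\maketitle

\begin{abstract}
We give a short proof of the theorem of Guionnet, Ko, Krzakala, Mergny and
Zdeborov\'a that a spiked Wigner matrix, passed entrywise through a locally
Lipschitz function $f$, is close in operator norm to another spiked Wigner
matrix. We expand the shifted mean $s\mapsto\E f(Z+s)$ in place of $f$. The
error then splits exactly into two matrices, one bounded by a crude count of
closed walks and the other by its Frobenius norm. The argument extends to
non-smooth $f$ the error rate that these authors obtained for smooth $f$. It
also yields a necessary and sufficient condition for the equivalence. In
particular, an information index defined through smooth approximations must
be understood as independent of the approximations; we show that the
statement is otherwise false.
\end{abstract}

\tableofcontents

\section{Introduction and Notations}

\subsection{Introduction}

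Since the work of Wigner \cite{Wigner}, symmetric matrices with independent
entries have been a basic model of high-dimensional noise. Adding a rank-one
signal gives a \emph{spiked model}, whose extreme eigenvalue leaves the bulk
once the signal exceeds a threshold. This is the BBP transition, found by
Baik, Ben Arous and P\'ech\'e for covariance matrices \cite{BBP} and
established for Wigner matrices in \cite{Peche,PRS,KY}, among other works.

Kernel methods and neural networks lead to \emph{non-linear models}, in which
a function acts on each entry of a random matrix \cite{ElKaroui,PW}.
Guionnet, Ko, Krzakala, Mergny and Zdeborov\'a \cite{GKKMZ} combined the two
constructions and studied the matrix $Y$ with entries
\begin{equation}\label{eq:model}
 Y_{ij}:=\frac1{\sqrt N}\Big[f\Big(Z_{ij}+\frac{\gamma(N)}{\sqrt N}x_ix_j\Big)
 -\E f(Z)\Big],\qquad 1\le i,j\le N .
\end{equation}
Their main result \cite[Theorem 2.2]{GKKMZ} says that $Y$ is, up to a small
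error, a Wigner matrix plus a spike along $(x_1^k,\dots,x_N^k)$, where $k$ is
the \emph{information index} of $f$. Their argument treats smooth functions
and bounded variables first. It reaches the general case through truncation,
smooth approximation with a polynomial correction, Talagrand's concentration
inequality and Lata{\l}a's inequality \cite{Latala}.

Feldman \cite{Feldman} independently obtained a similar equivalence by
expanding $f$ in orthogonal polynomials. He allows discontinuous $f$, which
we do not consider, but for $k\ge2$ he needs a regular noise density and a
further condition on the expansion. Moniri and Hassani \cite{MH} treat
stronger signals and inhomogeneous noise when all derivatives of $f$ are
polynomially bounded. We refer to \cite{PWBM} for an earlier case with $k=1$,
to \cite{MKKZ} for the estimation problem, and to \cite{LL,ChungLee,ChanLee}
for fluctuations.

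Our goal is a direct proof of the theorem of \cite{GKKMZ}, based on the
\emph{shifted mean}
\begin{equation}\label{eq:F}
 F(s):=\E f(Z+s).
\end{equation}
Centering the entries at their mean given the signal is a standard device,
used for this model by Chung and Lee \cite[Appendix B]{ChungLee}. The closest
point of view to ours is that of Chan and Lee \cite{ChanLee}. They study
linear spectral statistics at constant $\gamma$, define the effective spike
through $F'(0)$, and observe that $L^4$ information on $f$ does not control
its shifts. Shifted means also enter the assumptions of \cite{Feldman}. Our
norm estimate is the crudest form of the trace method
\cite{Wigner,FK,AGZ}. What we add is that these two ingredients suffice at
every index and in the whole range of $\gamma$ of \cite{GKKMZ}, together with
the exact condition on $F$ under which the theorem holds.

\subsection{Motivating Examples}\label{sec:examples}

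Let $Z$ be standard Gaussian. For the two non-linearities $|z|$ and $z^3-3z$
considered in \cite{GKKMZ}, the shifted means are respectively
\[
 F(s)=\sqrt{2/\pi}\,\big(1+s^2/2\big)+O(s^4)\qquad\text{and}\qquad F(s)=s^3 .
\]
The indices $2$ and $3$ are the orders of vanishing of $F(s)-F(0)$, and the
corner of $|z|$ has disappeared in the average. The noise need not be smooth
either: for $f(z)=|z|$ and the Laplace density $\frac12e^{-|z|}$, one finds
$F(s)=|s|+e^{-|s|}=1+s^2/2+O(|s|^3)$.

A corner can survive when the noise has atoms. If $Z$ is uniform on
$\{-1,1\}$ and $f(z)=|z-1|-1$, then
\begin{equation}\label{eq:bad}
 F(s)=\max(-s,0)\qquad\text{for }|s|\le2 .
\end{equation}
We will see that the rank-one equivalence fails in this case.

\subsection{Summary of the Main Results}

\begin{theo}[Rank-one equivalence (informal)]
Suppose that $F(s)-F(0)=\vartheta s^k/k!+O(|s|^{k+1})$ near $0$, and let
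$\gamma(N)=\gamma_0N^{\frac12(1-\frac1k)}$. Then
\[
 Y=\sigma W+\frac{\gamma_0^k\vartheta}{k!}\,\frac{x^k(x^k)^\top}{N}+E ,
\]
where $\sigma^2=\operatorname{Var}f(Z)$, $W$ is a Wigner matrix independent
of $x$, and $\normop{E}\le(\log N)^CN^{-1/(2k)}$ with overwhelming
probability.
\end{theo}

We check the expansion of $F$, up to a harmless logarithm, in each of the
three settings of \cite{GKKMZ}: smooth $f$, smooth approximations of $f$, and
smooth noise density.

The second setting calls for a warning. There the pair $(k,\vartheta)$ is
defined by a sequence of smooth approximations of $f$, and the theorem refers
to \emph{the} index of $f$. We prove the theorem whenever this pair is well
defined, that is, independent of the sequence. If one only asks that some
sequence exist, the statement is false, by example \eqref{eq:bad}. No valid
case is lost: our condition on $F$ is also necessary
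(Proposition~\ref{prop:converse}).

\paragraph{Organization of the paper -}
Sec.~\ref{sec:main} contains the assumptions and results, and
Sec.~\ref{sec:variants} lists extensions. After an outline in
Sec.~\ref{sec:outline}, the matrix estimate is proved in
Sec.~\ref{sec:matrix} and the expansion of $F$ in Sec.~\ref{sec:scalar}.
Sec.~\ref{sec:converse} is devoted to the converse.

\subsection{Notations}

The positive constants $C,c$ may change from line to line. They never depend
on $N$, on $\gamma(N)$ or on the moment order $q$. We write
$\|X\|_q:=(\E|X|^q)^{1/q}$ for a random variable,
$x^k:=(x_1^k,\dots,x_N^k)^\top$ for a vector, and $\odot$ for the entrywise
product. Events hold \textbf{with overwhelming probability} if their
complements have probability $O(N^{-A})$ for every $A$. A \textbf{Wigner
matrix} is a symmetric matrix $W$ such that the $\sqrt NW_{ij}$, $i\le j$,
are i.i.d.\ with a fixed law of mean zero, variance one and finite fourth
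moment.

A variable $X$ has \textbf{stretched exponential tails} if
$\P(|X|>t)\le Ce^{-ct^\alpha}$ for some $\alpha>0$ and all $t>0$. Integrating
this bound gives $\|X\|_q\le Cq^{1/\alpha}$, and so
\begin{equation}\label{eq:moments}
 \|X\|_q\le q^C\qquad\text{for all }q\ge2 .
\end{equation}
By the Minkowski and Cauchy--Schwarz inequalities, property
\eqref{eq:moments} is preserved by finite sums and products.

\section{Main Results}\label{sec:main}

\subsection{Model and Assumptions}

We consider the matrix \eqref{eq:model}, keeping the labels (H1)--(H4) and
\Hs{} of \cite{GKKMZ}.

\medskip\noindent\underline{\emph{For the signal and the noise:}}
\begin{itemize}
\item[\textbf{(H1)}] The $x_i$ are i.i.d.\ with a fixed law
$\pi_X\ne\delta_0$ having stretched exponential tails.
\item[\textbf{(H2)}] The matrix $(Z_{ij})$ is symmetric and independent of
$x$. Its entries with $i\le j$ are i.i.d.\ copies of a variable $Z$, whose
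fixed law $\mu_Z$ has stretched exponential tails.
\end{itemize}

\noindent\underline{\emph{For the non-linearity:}} we assume throughout, as
in \cite[(H3)(a)]{GKKMZ}, that $f$ is locally Lipschitz with polynomial
constant:
\begin{itemize}
\item[\textbf{(L)}] For some integer $\beta\ge0$ and all $z,s\in\R$,
\ $|f(z+s)-f(z)|\le C|s|(1+|z|+|s|)^\beta$.
\end{itemize}
For smooth $g$, let $\vartheta_j(g):=\E g^{(j)}(Z)$. There are three ways in
\cite{GKKMZ} to define the information index $k\ge1$ and the coefficient
$\vartheta\neq0$, denoted there by $k_\star$ and $\vartheta_{k_\star}(f)$.
\begin{itemize}
\item[\textbf{(\~H3)}] $f\in C^{k+1}$, $f^{(k+1)}$ is bounded, and
$(\vartheta_1(f),\dots,\vartheta_k(f))=(0,\dots,0,\vartheta)$. In this case
(L) is automatic.
\item[\textbf{(H3)}] There are $f_t\in C_c^\infty(\R)$ such that, as
$t\to\infty$,
\begin{equation}\label{eq:approx}
 f_t\to f\ \text{ in }L^4(\mu_Z),\qquad
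 (\vartheta_1(f_t),\dots,\vartheta_k(f_t))\to(0,\dots,0,\vartheta),
\end{equation}
and this defines the pair $(k,\vartheta)$: no other pair with
$\vartheta\ne0$ arises in this way.
\item[\textbf{(H4)}] $\mu_Z$ has a density $w$ whose weak derivatives
$w^{(j)}$, $0\le j\le k$, are bounded functions with
$fw^{(j)}\in L^1(\R)$. The number $(-1)^j\int fw^{(j)}$ vanishes for
$1\le j<k$ and equals $\vartheta$ for $j=k$.
\end{itemize}
The last clause of (H3) is not written out in \cite{GKKMZ}; see
Remark~\ref{rem:counter}. It holds for Gaussian noise, for instance, where
$\vartheta_j(g)$ is a Hermite coefficient and is continuous in
$L^4(\mu_Z)$. In (H4) we have dropped the conditions of \cite{GKKMZ} that we
do not need. Derivatives are taken in the weak sense, as the integration by
parts in \cite{GKKMZ} requires.

These assumptions will be used only through the remainder
\[
 r(s):=F(s)-F(0)-\vartheta\frac{s^k}{k!}
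\]
and the following condition on it.
\begin{itemize}
\item[\textbf{(M)}] For some $m\ge0$ and all $0<|s|\le1$,
\ $|r(s)|\le C|s|^{k+1}\log^m(e/|s|)$.
\end{itemize}

\subsection{Reminder on the Linear Model}

For $\sigma>0$, set $\mathsf l(\theta):=2\sigma$ if $\theta\le\sigma$ and
$\mathsf l(\theta):=\theta+\sigma^2/\theta$ if $\theta>\sigma$. The following
known result is needed only for Corollary~\ref{cor:BBP}.

\begin{theo}[{\cite[Theorem 2.7]{KY}, \cite{EYY}}]\label{thm:linear}
Let $W$ be a Wigner matrix whose entry law has stretched exponential tails,
$u$ a unit vector independent of $W$, and $\theta\in\R$. Then
$\lmax(\sigma W+\theta uu^\top)\to\mathsf l(\theta)$ almost surely.
\end{theo}

The statement in \cite{KY} excludes $\theta\in\{0,\pm\sigma\}$ and has
diagonal variance $2/N$. The excluded values follow by monotonicity in
$\theta$, and rescaling the diagonal changes $W$ by $o(1)$ in norm.

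\subsection{Phase Transition for the Non-Linear Model}

Let $\sigma^2:=\operatorname{Var}f(Z)$, and define $W$, $P$ and $E$ by
\begin{equation}\label{eq:decomp}
 \sigma W_{ij}:=\frac{f(Z_{ij})-F(0)}{\sqrt N},\qquad
 P:=\frac{\gamma(N)^k}{N^{(k-1)/2}}\,\frac{\vartheta}{k!}\,
 \frac{x^k(x^k)^\top}{N},\qquad
 Y=\sigma W+P+E .
\end{equation}
Since $f$ grows polynomially, $W$ is a Wigner matrix, and it is independent
of $P$. (If $\sigma=0$, take any Wigner matrix independent of $x$.)

\begin{theo}[Rank-one equivalence]\label{thm:main}
Assume \textup{(H1), (H2), (L)} and \textup{(M)}. If $N\ge3$ and
$|\gamma(N)|\le\sqrt N$, then with probability at least $1-N^{-\log N}$,
\begin{equation}\label{eq:rate}
 \normop{E}\le(\log N)^C
 \Big(\frac{|\gamma(N)|}{\sqrt N}+\frac{|\gamma(N)|^{k+1}}{N^{k/2}}\Big).
\end{equation}
In particular, suppose that
\begin{equation}\label{eq:snr}
 Q(\log N)\,\frac{|\gamma(N)|^{k+1}}{N^{k/2}}\to0
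 \qquad\text{for every polynomial }Q .
\end{equation}
Then for every $\varepsilon>0$ we have $\normop{E}\le\varepsilon$ with
overwhelming probability.
\end{theo}

\begin{prop}\label{prop:M}
Under \textup{(H2)} and \textup{(L)}, each of \Hs{}, \textup{(H3)} and
\textup{(H4)} implies \textup{(M)}.
\end{prop}

Together these give \cite[Theorem 2.2]{GKKMZ}, with an explicit rate and with
overwhelming probability in place of high probability. Hypothesis (M) cannot
be weakened.

\begin{prop}[Converse]\label{prop:converse}
Assume \textup{(H2)} and \textup{(L)}, and let $(k,\vartheta)$ be a pair for
which \textup{(M)} fails. Take $\pi_X=\delta_1$. There is a sequence
$\gamma(N)$ satisfying \eqref{eq:snr} for which $Y$ is not equal in law to
any $\sigma W'+P+E'$ with $W'$ a Wigner matrix and $\normop{E'}\to0$ in
probability.
\end{prop}

At the scale where $P$ has norm of order one, we recover the phase
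transition.

\begin{cor}[The BBP transition]\label{cor:BBP}
Assume \textup{(H1), (H2), (L), (M)} and $\sigma>0$. Let
$\gamma(N)=\gamma_0N^{\frac12(1-\frac1k)}$,
$\theta:=\gamma_0^k\vartheta\,\E[x_1^{2k}]/k!$ and $u:=x^k/\|x^k\|$. If $v$ is
a unit eigenvector for $\lmax(Y)$, then almost surely
\[
 \lmax(Y)\to\mathsf l(\theta),\qquad
 \langle v,u\rangle^2\to
 \begin{cases}1-\sigma^2/\theta^2&\text{if }\theta>\sigma,\\
 0&\text{otherwise.}\end{cases}
\]
The corresponding statement for the smallest eigenvalue follows by replacing
$f$ with $-f$.
\end{cor}

\section{Variants and Generalizations}\label{sec:variants}

The proof of Theorem~\ref{thm:main} does not use the product form of the
signal. Replace $\gamma(N)x_ix_j/\sqrt N$ by the entries of any symmetric
matrix $S=(s_{ij})$ that is independent of the noise and satisfies
\begin{equation}\label{eq:general}
 |s_{ij}|\le\frac{|\gamma(N)|}{\sqrt N}\,\xi_{ij},\qquad
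 \max_{i,j}\|\xi_{ij}\|_q\le q^C\quad\text{for all }q\ge2 .
\end{equation}
Then \eqref{eq:rate} holds with $P=\vartheta S^{\odot k}/(k!\sqrt N)$. This
covers the three variants considered in \cite[Section 3]{GKKMZ}.

\paragraph{Rank-$K$ deformations -}
Take $S=N^{-1/2}\sum_{l=1}^K\gamma_l\,x^{(l)}(x^{(l)})^\top$ and
$\gamma=\max_l|\gamma_l|$, where each vector $x^{(l)}$ satisfies (H1).

\paragraph{Variance profiles -}
If $\Delta$ is deterministic and symmetric with uniformly bounded entries,
then \eqref{eq:rate} also holds for $\Delta\odot E$. Indeed, multiplication
by $\Delta_{ij}$ preserves the independence, centering and moment bounds used
in Sec.~\ref{sec:matrix}.

\paragraph{Rectangular matrices -}
An $N\times M$ model with $M\asymp N$ is, up to normalization, an
off-diagonal block of a symmetric model of size $N+M$. Its error matrix is a
submatrix of $E$, and so has no larger norm.

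\section{Outline of the Proof}\label{sec:outline}

The signal changes an entry by the increment $f(Z+s)-f(Z)$, where $s$ is
small. We separate this increment into its mean and its fluctuation.

The fluctuation is centered and of size $|s|$, by (L) alone. A centered
matrix with independent entries of this size has norm about $\sqrt N|s|$,
which is negligible after division by $\sqrt N$. Since $|s|$ is a negative
power of $N$, we can afford to lose logarithms, and the roughest count of
closed walks is enough.

The mean is $F(s)-F(0)$. Its leading term is the spike, and the remainder is
small even in Frobenius norm. Regularity beyond (L) is thus needed only for
the single function $F$, in a step that does not involve $N$.

The theorem under (H3) is proved in Sec.~\ref{sec:matrix} and
Sec.~\ref{sec:H3}. Neither uses any result from random matrix theory or any
concentration inequality.

\section{Analysis under Hypothesis (M)}\label{sec:matrix}

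\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau:=|\gamma(N)|/\sqrt N\le1$ and $s_{ij}:=\gamma(N)x_ix_j/\sqrt N$.
Thus $|s_{ij}|\le\tau\xi_{ij}$, where $\xi_{ij}:=|x_ix_j|$ satisfies
\eqref{eq:moments}. The definitions \eqref{eq:decomp} give the identity
\[
 \sqrt N\,E=D+R,\qquad
 D_{ij}:=f(Z_{ij}+s_{ij})-f(Z_{ij})-\big(F(s_{ij})-F(0)\big),\qquad
 R_{ij}:=r(s_{ij}).
\]
Let $q\ge2$ be an even integer.

\medskip\noindent\textit{Step 1: the centered part.}
By (L), $|F(s)-F(0)|\le C|s|(1+|s|)^\beta$ for all $s$. Hence
$|D_{ij}|\le C\tau\xi_{ij}(1+|Z_{ij}|+\xi_{ij})^\beta$, and
$\|D_{ij}\|_q\le q^C\tau$ by \eqref{eq:moments}. Now
\[
 \E\normop{D}^q\le\E\Tr D^q
 =\sum_{i_1,\dots,i_q}\E\big[D_{i_1i_2}D_{i_2i_3}\cdots D_{i_qi_1}\big].
\]
Given the signal, the $D_{ij}$ with $i\le j$ are independent and centered. A
term therefore vanishes unless the closed walk $i_1,\dots,i_q,i_1$ uses each
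of its edges, loops included, at least twice. Such a walk has at most $q/2$
distinct edges, and so at most $q/2+1$ distinct vertices. Choosing a list of
$q/2+1$ indices, and then each step of the walk from the list, we see that
there are at most $N^{q/2+1}q^q$ such walks. By H\"older's inequality, each
contributes at most $\max_{i,j}\|D_{ij}\|_q^q$. We obtain
\begin{equation}\label{eq:D}
 \big\|\,\normop{D}\,\big\|_q\le q^CN^{1/2+1/q}\,\tau .
\end{equation}

\noindent\textit{Step 2: the mean part.}
For all real $s$,
\[
 |r(s)|\le C(\log N)^m\big(|s|^{k+1}+|s|/\sqrt N\big)(1+|s|)^\beta .
\]
For $|s|\ge1$ this follows from the bound on $F$ in Step 1. For $|s|\le1$ it
follows from (M), since $\log(e/|s|)\le2\log N$ when $|s|\ge1/N$, and
$|s|^k\log^m(e/|s|)\le C|s|^{1/2}\le C/\sqrt N$ when $|s|\le1/N$. Using
$\normop{R}\le\normf{R}$, Minkowski's inequality in $L^{q/2}$ and
\eqref{eq:moments}, we get
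\begin{equation}\label{eq:R}
 \big\|\,\normop{R}\,\big\|_q\le N\max_{i,j}\|R_{ij}\|_q
 \le q^C(\log N)^m\big(N\tau^{k+1}+\sqrt N\tau\big).
\end{equation}

\noindent\textit{Step 3: conclusion.}
Take $q=2\lceil\log^2N\rceil$, so that $N^{1/q}\le e$. By \eqref{eq:D} and
\eqref{eq:R}, the $L^q$ norm of $\normop{E}$ is at most
$(\log N)^C(\tau+\sqrt N\tau^{k+1})$. By Markov's inequality, $\normop{E}$
exceeds $e$ times this bound with probability at most
$e^{-q}\le N^{-\log N}$. This proves \eqref{eq:rate}. Under \eqref{eq:snr} we
have $\tau\le N^{-1/(2k+2)}$ for large $N$, so both terms on the right of
\eqref{eq:rate} tend to zero.
\end{proof}

The signal entered only through $\xi_{ij}$ and its independence from the
noise, which justifies the extension to \eqref{eq:general}.

\begin{proof}[Proof of Corollary~\ref{cor:BBP}]
We have $P=\theta_Nuu^\top$, and $\theta_N\to\theta$ almost surely by the law
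of large numbers. By Theorem~\ref{thm:main} and the Borel--Cantelli lemma,
$\normop{E}\to0$ almost surely. Theorem~\ref{thm:linear} then gives, almost
surely, $\lmax(Y+tuu^\top)\to\mathsf l(\theta+t)$ for all rational $t$. The
case $t=0$ is the first claim. For the second we use the usual variational
argument:
\[
 \lmax(Y+tuu^\top)\ge\lmax(Y)+t\langle v,u\rangle^2 .
\]
Every limit point $a$ of $\langle v,u\rangle^2$ thus satisfies
$\mathsf l(\theta+t)-\mathsf l(\theta)\ge ta$ for rational $t$ of either
sign. Since $\mathsf l$ is differentiable, $a=\mathsf l'(\theta)$.
\end{proof}

\section{Analysis of the Shifted Mean}\label{sec:scalar}

We prove Proposition~\ref{prop:M}. The three cases are independent of one
another, and throughout $0<|s|\le1$.

\subsection{Smooth Functions}

Under \Hs{}, taking expectations in Taylor's formula for $f(Z+s)$ gives
$|r(s)|\le\|f^{(k+1)}\|_\infty|s|^{k+1}$.\qed

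\subsection{Functions Satisfying Hypothesis (H3)}\label{sec:H3}

Write $\Theta(g):=(\vartheta_1(g),\dots,\vartheta_k(g))$. We first claim that
\begin{equation}\label{eq:bounded}
 |\Theta(g)|\le C\|g(Z)\|_4\qquad\text{for all }g\in C_c^\infty(\R).
\end{equation}
Otherwise there are $h_t\in C_c^\infty(\R)$ with $\|h_t(Z)\|_4\to0$ and
$|\Theta(h_t)|=|\vartheta|/2$, and we may assume that $\Theta(h_t)$
converges. Then $f_t+h_t\to f$ in $L^4(\mu_Z)$, while $\Theta(f_t+h_t)$ tends
to a non-zero vector different from $(0,\dots,0,\vartheta)$. The position and
value of its first non-zero coordinate form a second pair satisfying
\eqref{eq:approx}, contrary to (H3).

For $g\in C_c^\infty(\R)$, the $(k+1)$-th derivative of
$y\mapsto\E g(Z+y)$ is $\vartheta_k(g'(\cdot+y))$. Taylor's formula and
\eqref{eq:bounded} give
\begin{equation}\label{eq:taylor}
 \Big|\E g(Z+s)-\E g(Z)-\sum_{j=1}^k\vartheta_j(g)\frac{s^j}{j!}\Big|
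 \le C|s|^{k+1}\sup_{|y|\le1}\|g'(Z+y)\|_4 .
\end{equation}
Apply this to $g_t(z):=\chi(z/t)\,(f*\eta_t)(z)$, $t\ge1$, where
$\chi\in C_c^\infty(\R)$ equals $1$ near $0$ and $\eta_t$ is a smooth
probability density supported in $[-1/t,1/t]$. By (L), $g_t\to f$ pointwise
and $|g_t(z)|+|g_t'(z)|\le C(1+|z|)^{\beta+1}$ uniformly in $t$. The right
side of \eqref{eq:taylor} is therefore at most $C|s|^{k+1}$. By dominated
convergence, the two expectations tend to $F(s)$ and $F(0)$, and $g_t\to f$
in $L^4(\mu_Z)$. Applying \eqref{eq:bounded} to $g_t-f_t$ shows that
$\Theta(g_t)\to(0,\dots,0,\vartheta)$. In the limit, \eqref{eq:taylor} reads
$|r(s)|\le C|s|^{k+1}$.\qed

\subsection{Smooth Density for the Noise}

Under (H4), we may take $w\in C^{k-1}$ with $w^{(k-1)}$ Lipschitz. We first
show, by a standard interpolation argument, that
\begin{equation}\label{eq:decay}
 |w^{(j)}(z)|\le Ce^{-c|z|^\alpha}\qquad\text{for }0\le j<k ,
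\end{equation}
where $\alpha$ is the tail exponent of $Z$. Let $h:=e^{-c|z|^\alpha}$, with
$c$ so small that $\mu_Z([z,z+1])\le Ch^{k+1}$ for all $z$. The polynomial
$T(y):=\sum_{j<k}w^{(j)}(z)(hy)^j/j!$ is within $Ch^k$ of $w(z+hy)$ on
$[0,1]$, so
\[
 \int_0^1|T(y)|\dd y\le h^{-1}\mu_Z([z,z+1])+Ch^k\le Ch^k .
\]
All norms on polynomials of degree less than $k$ are equivalent. Hence
$h^j|w^{(j)}(z)|\le Ch^k$, which gives \eqref{eq:decay}.

By \eqref{eq:decay}, we can differentiate $F(y)=\int f(z)w(z-y)\dd z$ under
the integral to get $F^{(j)}(y)=(-1)^j\int f(z+y)w^{(j)}(z)\dd z$ for $j<k$.
By (L), $f'$ exists almost everywhere and is $O((1+|z|)^\beta)$, and we can
put one more derivative on $f$:
\[
 F^{(k)}(y)=(-1)^{k-1}\int f'(z)\,w^{(k-1)}(z-y)\dd z .
\]
Thus $F^{(j)}(0)=0$ for $1\le j<k$, and an integration by parts gives
$F^{(k)}(0)=\vartheta$. For $|y|\le|s|$, the Lipschitz bound on $w^{(k-1)}$
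and \eqref{eq:decay} yield
\[
 |F^{(k)}(y)-\vartheta|
 \le C\int(1+|z|)^\beta\min\big(|s|,e^{-c|z|^\alpha}\big)\dd z
 \le C|s|\log^{(\beta+1)/\alpha}(e/|s|),
\]
where we split the integral at $c|z|^\alpha=2\log(e/|s|)$. Taylor's formula
now gives (M).\qed

\section{Necessity of Hypothesis (M)}\label{sec:converse}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Here $x_i=1$ for all $i$, so $P$ is deterministic and every shift equals
$s:=\gamma(N)/\sqrt N$, which we keep in $[-1,1]$. Let
$u:=N^{-1/2}(1,\dots,1)^\top$. The variable $\langle u,(Y-P)u\rangle$ has
mean $\sqrt N\,r(s)$ and variance $O(1/N)$. For any Wigner matrix,
$\langle u,W'u\rangle$ has mean $0$ and variance at most $2/N$. A
decomposition as in the statement therefore forces
\begin{equation}\label{eq:necessary}
 \sqrt N\,r\big(\gamma(N)/\sqrt N\big)\to0 .
\end{equation}

Since (M) fails, there are $0<|s_n|\le1$ with
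$|r(s_n)|>n|s_n|^{k+1}\ell_n^{\,n}$, where $\ell_n:=\log(e/|s_n|)$. As $r$ is
continuous and $r(0)=0$, we have $s_n\to0$ and
$N_n:=\lceil r(s_n)^{-2}\rceil\to\infty$. Pass to a subsequence along which
$N_n$ is strictly increasing. Set $\gamma(N_n):=\sqrt{N_n}\,s_n$, and
$\gamma(N):=0$ for all other $N$. For large $n$,
\[
 1\le\sqrt{N_n}\,|r(s_n)|\le2,\qquad\text{hence}\qquad
 \sqrt{N_n}\,|s_n|^{k+1}\le2\ell_n^{-n}
 \quad\text{and}\quad\log N_n\le C\ell_n .
\]
The last two inequalities give \eqref{eq:snr}, while the first contradicts
\eqref{eq:necessary}.
\end{proof}

\begin{rem}[The index in (H3) must be well defined]\label{rem:counter}
Let $Z$ be uniform on $\{-1,1\}$ and $f(z)=|z-1|-1$. A function
$g\in C_c^\infty(\R)$ can agree with $f$ at $\pm1$ and have any prescribed
derivatives there. So \emph{every} pair $(k,\vartheta)$ satisfies
\eqref{eq:approx}, with a constant sequence. Yet by \eqref{eq:bad}, for
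$\gamma(N)=N^{\frac12(1-\frac1k)}$ the left side of \eqref{eq:necessary}
equals $-\vartheta/k!$. The equivalence thus fails for every pair with
$\vartheta\ne0$, already at the scale of the phase transition.

The step of \cite{GKKMZ} affected by this example is Lemma 6.2. There
Lata{\l}a's inequality, which concerns centered entries, is applied to the
difference of the matrices built from $f$ and from its approximation. Given
$x$, these entries are not centered, and the $L^4(\mu_Z)$ distance between
the two functions does not control their means to the required accuracy.
Hypothesis (M) supplies the control on the means that the theorem needs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e,
\emph{Phase transition of the largest eigenvalue for nonnull complex sample
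covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem{ChanLee} T.-K. Chan and J.~O. Lee,
\emph{Linear spectral statistics for entrywise-transformed spiked Wigner
matrices under shifted $L^4$ profile admissibility}, arXiv:2608.07820 (2026).

\bibitem{ChungLee} H.~W. Chung and J.~O. Lee,
\emph{Weak detection in the spiked Wigner model}, arXiv:1809.10827 (2018).

\bibitem{ElKaroui} N.~El Karoui,
\emph{The spectrum of kernel random matrices}, Ann. Statist. \textbf{38}
(2010), 1--50.

\bibitem{EYY} L.~Erd\H{o}s, H.-T. Yau and J.~Yin,
\emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math.
\textbf{229} (2012), 1435--1515.

\bibitem{Feldman} M.~J. Feldman,
\emph{Spectral properties of elementwise-transformed spiked matrices},
arXiv:2311.02040 (2023).

\bibitem{FK} Z.~F\"uredi and J.~Koml\'os,
\emph{The eigenvalues of random symmetric matrices}, Combinatorica
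\textbf{1} (1981), 233--241.

\bibitem{GKKMZ} A.~Guionnet, J.~Ko, F.~Krzakala, P.~Mergny and
L.~Zdeborov\'a, \emph{Spectral phase transitions in non-linear Wigner spiked
models}, arXiv:2310.14055 (October 2023).

\bibitem{KY} A.~Knowles and J.~Yin,
\emph{The isotropic semicircle law and deformation of Wigner matrices},
Comm. Pure Appl. Math. \textbf{66} (2013), 1663--1749.

\bibitem{Latala} R.~Lata{\l}a,
\emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc.
\textbf{133} (2005), 1273--1282.

\bibitem{LL} A.~Lee and J.~O. Lee,
\emph{Fluctuations of the largest eigenvalues of transformed spiked Wigner
matrices}, arXiv:2502.04720 (2025).

\bibitem{MKKZ} P.~Mergny, J.~Ko, F.~Krzakala and L.~Zdeborov\'a,
\emph{Fundamental limits of non-linear low-rank matrix estimation},
arXiv:2403.04234 (2024).

\bibitem{MH} B.~Moniri and H.~Hassani,
\emph{Signal-plus-noise decomposition of nonlinear spiked random matrix
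models}, arXiv:2405.18274 (2024).

\bibitem{Peche} S.~P\'ech\'e,
\emph{The largest eigenvalue of small rank perturbations of Hermitian random
matrices}, Probab. Theory Related Fields \textbf{134} (2006), 127--173.

\bibitem{PW} J.~Pennington and P.~Worah,
\emph{Nonlinear random matrix theory for deep learning}, Advances in Neural
Information Processing Systems \textbf{30} (2017).

\bibitem{PWBM} A.~Perry, A.~S. Wein, A.~S. Bandeira and A.~Moitra,
\emph{Optimality and sub-optimality of PCA I: Spiked random matrix models},
Ann. Statist. \textbf{46} (2018), 2416--2451.

\bibitem{PRS} A.~Pizzo, D.~Renfrew and A.~Soshnikov,
\emph{On finite rank deformations of Wigner matrices}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{49} (2013), 64--81.

\bibitem{Wigner} E.~P. Wigner,
\emph{Characteristic vectors of bordered matrices with infinite dimensions},
Ann. of Math. \textbf{62} (1955), 548--564.

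\end{thebibliography}
\end{document}
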